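\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{frontmatter}
\title{A short proof of the nonexistence of lattice tilings of $\Z^n$ by Lee spheres of radius $2$ or $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golomb and Welch conjectured that Lee spheres of radius $r\ge2$ do not tile $\Z^n$ when $n\ge3$. Zhang and Zhou excluded lattice tilings of radius $2$ and $3$ in infinitely many dimensions, using group rings, algebraic number theory and computer algebra. Later, Leung and Zhou settled the lattice case for radius $2$, and Chen, Huang and Luo settled the whole conjecture. In this paper, we give a short proof that $\Z^n$ has no lattice tiling by Lee spheres of radius $2$ or $3$ for any $n\ge3$. It starts from a boundary identity of Chen, Huang and Luo, which we reprove, and consists of one counting inequality applied in five cases. It needs neither a computer nor any earlier nonexistence result.
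\end{abstract}

\begin{keyword}
Perfect Lee code \sep Lattice tiling \sep Golomb-Welch conjecture

\MSC[2010] 11H31 \sep 11H71 \sep 52C22
\end{keyword}
\end{frontmatter}

\section{Introduction}

The question of which Lee spheres tile $\Z^n$ goes back more than fifty years to Golomb and Welch \cite{GW70}. In coding theory it is the existence problem for perfect Lee codes. Its lattice version also decides whether an abelian Cayley graph of even degree can attain the Moore-type bound of \cite{DF04}.

We begin with the definitions. The \emph{Lee weight} of $v=(v_1,\dots,v_n)\in\Z^n$ is $\|v\|=|v_1|+\dots+|v_n|$, and the \emph{Lee sphere} of radius $r$ is
\[S(n,r)=\{v\in\Z^n:\|v\|\le r\}.\]
If the translates $S(n,r)+c$, $c\in L$, partition $\Z^n$, then they form a \emph{tiling} and $L$ is a \emph{perfect Lee code} of radius $r$. When $L$ is a subgroup of $\Z^n$, we speak of a \emph{lattice tiling} and of a \emph{linear} code. Such tilings exist for $n\le2$ and for $r=1$ \cite{GW70}.

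\begin{conjecture}[Golomb-Welch conjecture]
If $n\ge3$ and $r\ge2$, then translates of $S(n,r)$ do not tile $\Z^n$.
\end{conjecture}

The work done up to 2018 is surveyed in \cite{HK18}. For lattice tilings of small radius, Horak and Gro\v sek \cite{HG14} treated $r=2$ and $n\le12$. Kim \cite{K17} introduced a method based on symmetric polynomials, which was extended in \cite{ZG17,Q18}. Zhang and Zhou \cite{ZZ19} turned the problem into group ring equations and excluded infinitely many dimensions for each of $r=2$ and $r=3$. For $r=2$, their list includes every $3\le n\le100$ other than $16$, $21$, $36$, $55$, $64$, $66$, $78$ and $92$. For $r=3$, it consists of the dimensions $n\equiv1,5\pmod7$ that satisfy a condition on $24n+1$.

Leung and Zhou \cite{LZ20} then excluded all $n\ge3$ for $r=2$. They study two group ring products modulo $3$ and $5$, distinguish the residues of $n$ modulo $15$, and rely on the list of \cite{ZZ19} in small dimensions. Xiao and Zhou \cite{XZ26} extended the polynomial and group ring methods to larger radii. Very recently, Chen, Huang and Luo proved the conjecture, first for lattice tilings \cite{CHL26a} and then in general \cite{CHL26b}. In \cite{CHL26a}, radius $2$ is quoted from \cite{LZ20}. The other radii are handled by moment inequalities, collision estimates, character bounds and earlier nonexistence results, and the case $r=3$, $4\mid 2n$ takes a separate section. The proof in \cite{CHL26b} rests on invariant means and moment inequalities.

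In this paper, we give a short and self-contained proof of the following theorem, which covers all the dimensions excluded in \cite{ZZ19}.

\begin{theorem}\label{th:main}
Let $r\in\{2,3\}$ and $n\ge3$. Then there is no lattice tiling of $\Z^n$ by $S(n,r)$. Equivalently, $\Z^n$ contains no linear perfect Lee code of radius $r$.
\end{theorem}

Let us sketch the proof and indicate where its ideas come from. At a boundary point of a tile, the tiles that contain or touch the point share out the $2n$ coordinate directions. Counting these directions shows that many boundary points touch as few tiles as possible. Adding the directions up gives a linear equation in $\Z^n/L$ for each such point. Both facts are due to Chen, Huang and Luo \cite[Section 3.2]{CHL26a}, who use them for $r\ge3$. When $r+1\nmid2n$, we compare the number of these points with the number of solutions of the equation, as they do, and we observe that this works for $r=2$ as well.

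When $r+1\mid2n$, the equation has too many solutions for such a comparison. Our main contribution is to test it only at the points $3u$ with $\|u\|=1$ if $r=2$, and at the points $2v$ with $\|v\|=2$ if $r=3$. There most of its right-hand side is known in advance, and a contradiction follows in a few lines. No second moment has to be estimated, and small dimensions need no other method.

In Section~\ref{pre}, we prove the boundary identities and the counting inequality. Sections~\ref{radius2} and \ref{radius3} deal with $r=2$ and $r=3$, respectively. Section~\ref{sec:conclusion} contains some final remarks.

\section{Preliminaries}\label{pre}

From now on, let $r\in\{2,3\}$ and suppose that a subgroup $L$ gives a lattice tiling of $\Z^n$ by $S(n,r)$. Let $G=\Z^n/L$, written additively, and let $\phi:\Z^n\to G$ be the quotient map. The tiling property says precisely that \emph{$\phi$ maps $S(n,r)$ bijectively onto $G$}.

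\subsection{Lattice tilings and boundary elements}

Let $U=\{\pm e_1,\dots,\pm e_n\}$, where $e_1,\dots,e_n$ is the standard basis. Each $v\in\Z^n$ is, in a unique way, a sum of $\|v\|$ elements of $U$ no two of which are opposite. We call them the \emph{letters} of $v$, and we write $\supp(v)\subseteq U$ for the set of distinct letters. For $u\in U$, the weight $\|v-u\|$ equals $\|v\|-1$ if $u\in\supp(v)$, and $\|v\|+1$ otherwise. The letters that remain after one copy of each distinct letter is removed are the \emph{surplus letters} of $v$. For instance, $3e_1-2e_2+e_3$ has the surplus letters $e_1,e_1,-e_2$.

We call $g\in G$ a \emph{boundary element} if its preimage in $S(n,r)$ has weight exactly $r$. For such $g$, put
\[F(g)=\{v\in\Z^n:\phi(v)=g,\ \|v\|\le r+1\}.\]
This set consists of one vector of weight $r$ and some vectors of weight $r+1$. Let $k(g)=|F(g)|$. Let $d(g)$ be the total number of surplus letters of the vectors in $F(g)$, and let $s(g)\in\Z^n$ be the sum of all these letters.

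The next two lemmas restate results of \cite[Section 3.2]{CHL26a}. We prove them in full.

\begin{lemma}\label{lm:boundary}
Every vector of weight $r+1$ is mapped to a boundary element. For each boundary element $g$, the supports of the vectors in $F(g)$ partition $U$, and
\begin{equation}\label{eq:two}
(r+1)k(g)=2n+1+d(g),\qquad k(g)\,g=\phi(s(g)).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\|v\|=r+1$ and $\phi(v)=\phi(w)$ with $\|w\|\le r-1$. For $u\in\supp(v)$, the vectors $v-u$ and $w-u$ are distinct elements of $S(n,r)$ with the same image. This is impossible, which proves the first assertion.

Now fix a boundary element $g$ and $u\in U$. Let $w$ be the preimage of $g-\phi(u)$ in $S(n,r)$. If $v\in F(g)$ and $u\in\supp(v)$, then $v-u\in S(n,r)$, whence $v=w+u$. Conversely, $w+u$ lies in $F(g)$. Thus $\|w+u\|\ge r\ge\|w\|$, which forces $u\in\supp(w+u)$. So $u$ lies in the support of exactly one vector in $F(g)$.

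Consequently, the letters of all the vectors in $F(g)$ consist of one copy of $U$ and the $d(g)$ surplus letters. Their number is $(r+1)k(g)-1$, which gives the first equation. The elements of $U$ add up to $0$, so $\sum_{v\in F(g)}v=s(g)$. Applying $\phi$ gives the second equation.
\end{proof}

\begin{example}
Take $n=r=2$, $G=\Z/13\Z$, $\phi(e_1)=1$ and $\phi(e_2)=5$. Then $F(2)=\{2e_1,\,3e_2,\,-e_1-2e_2\}$, and the surplus letters are $e_1,e_2,e_2,-e_2$. The equations \eqref{eq:two} read $3\cdot3=5+4$ and $3\cdot2=\phi(e_1+e_2)$.
\end{example}

\subsection{Counting minimal elements}

Let $\sigma_j$ be the number of vectors of weight $j$. There are $2^i\binom ni\binom{j-1}{i-1}$ of them with $i$ nonzero coordinates, so
\[\sigma_1=2n,\qquad\sigma_2=2n^2,\qquad\sigma_3=\frac{4n^3+2n}3,\qquad\sigma_4=\frac{2n^4+4n^2}3.\]
In particular, for $r=2,3$,
\begin{equation}\label{eq:sigma}
(r+1)\sigma_{r+1}=2n\sigma_r+(r-1)\sigma_{r-1}.
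\end{equation}

Define integers $\lambda$ and $\rho$ by
\[(r+1)\lambda=2n+1+\rho,\qquad0\le\rho\le r.\]
By \eqref{eq:two}, each of the $\sigma_r$ boundary elements satisfies $d(g)\equiv\rho\pmod{r+1}$. We call $g$ \emph{minimal} if $d(g)=\rho$. Let $h$ denote the number of boundary elements that are not minimal.

\begin{lemma}\label{lm:count}
If $g$ is minimal, then $\lambda g=\phi(s(g))$, and $s(g)$ is a sum of $\rho$ elements of $U$. Moreover,
\begin{equation}\label{eq:count}
(r+1)h\le(r-\rho)\sigma_r+(r-1)\sigma_{r-1}.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is \eqref{eq:two} with $d(g)=\rho$. By Lemma~\ref{lm:boundary}, the sets $F(g)$ partition the vectors of weight $r$ or $r+1$. Summing the first equation of \eqref{eq:two} over all boundary elements and using \eqref{eq:sigma}, we get
\[\sum_gd(g)=(r+1)(\sigma_r+\sigma_{r+1})-(2n+1)\sigma_r=r\sigma_r+(r-1)\sigma_{r-1}.\]
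Every term on the left is at least $\rho$, and $h$ of them are at least $\rho+r+1$. This gives \eqref{eq:count}.
\end{proof}

\section{Radius equals $2$}\label{radius2}

\begin{theorem}\label{th:r=2}
For $n\ge3$, there is no lattice tiling of $\Z^n$ by $S(n,2)$.
\end{theorem}
\begin{proof}
Suppose that there is one. Then $|G|=2n(n+1)+1$ and $2|G|=(2n+1)^2+1$. Hence $|G|$ is coprime to $2(n+1)$, to $2n+1$ and, since $-1$ is not a square modulo $3$, to $3$. Multiplication by any divisor of these numbers is therefore injective on $G$. There are $2n^2$ boundary elements, and \eqref{eq:count} becomes
\begin{equation}\label{eq:r=2}
3h\le2(2-\rho)n^2+2n.
\end{equation}

\textbf{Case I:} $n\equiv1\pmod3$. Here $\rho=0$ and $\lambda=(2n+1)/3$. A minimal element $g$ would satisfy $\lambda g=0$, so $g=0$. But $0$ is not a boundary element. Thus $h=2n^2$, and \eqref{eq:r=2} gives $n\le1$.

\textbf{Case II:} $n\equiv2\pmod3$. Here $\rho=1$ and $\lambda=2(n+1)/3$. A minimal element $g$ satisfies $\lambda g\in\phi(U)$, so there are at most $2n$ of them. Thus $h\ge2n^2-2n$, and \eqref{eq:r=2} gives $n\le2$.

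\textbf{Case III:} $n\equiv0\pmod3$. Here $\rho=2$ and $\lambda=(2n+3)/3$, and \eqref{eq:r=2} gives $h\le2n/3$. Consider the $2n$ elements $g=3\phi(u)$ with $u\in U$. They are distinct, and they are boundary elements by Lemma~\ref{lm:boundary}. So one of them is minimal. The vector $3u\in F(g)$ already has the two surplus letters $u,u$, whence $s(g)=2u$. Now $\lambda g=\phi(s(g))$ reads
\[(2n+3)\phi(u)=2\phi(u).\]
Thus $(2n+1)\phi(u)=0$ and $\phi(u)=0$, although $\phi$ is injective on $S(n,2)$.

Each case leads to a contradiction.
\end{proof}

\section{Radius equals $3$}\label{radius3}

In this section $r=3$, so that
\[|G|=1+\sigma_1+\sigma_2+\sigma_3=\frac{(2n+1)(2n^2+2n+3)}3,\]
which is odd. For both parities of $n$, we shall have to divide by $n+1$ in $G$. The next lemma shows that this is almost always possible. Its proof passes to a quotient of order $3$, following the method of \cite[Section 4]{ZZ19}.

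\begin{lemma}\label{lm:kernel}
Let $\kappa$ be the number of $g\in G$ with $(n+1)g=0$. Then $\kappa=1$, unless $n=59$, in which case $\kappa\le3$.
\end{lemma}
\begin{proof}
As $3|G|\equiv-3\pmod{n+1}$, the number $\gcd(n+1,|G|)$ divides $3$. So $\kappa$ is a power of $3$ dividing $|G|$. Suppose that $\kappa>1$. Then $3\mid n+1$, and $G$ has a character $\chi$ of order $3$. Put $T=U\cup\{0\}$ and $p_j=\sum_{t\in T}\chi(\phi(t))^j$. Each pair $\pm e_i$ contributes the same number, $2$ or $-1$, to $p_1$ and to $p_2$. Hence $p_1=p_2=x$ for an integer $x\equiv2n+1\equiv2\pmod3$, while $p_3=2n+1$.

Let us add up $\chi(\phi(t_1+t_2+t_3))$ over all multisets $\{t_1,t_2,t_3\}$ of elements of $T$. By Newton's identities, the total is $(p_1^3+3p_1p_2+2p_3)/6$. The multisets containing no pair $\{e_i,-e_i\}$ correspond bijectively, through their sums, to the vectors of $S(n,3)$. They contribute $\sum_{g\in G}\chi(g)=0$. The others are the multisets $\{e_i,-e_i,t\}$ with $1\le i\le n$ and $t\in T$, and they contribute $nx$. Therefore
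\[x^3+3x^2+2(2n+1)=6nx.\]
In terms of $y=3x-2$, this is
\[54ny=y^3+15y^2+48y+98.\]
So $y$ divides $98$. As $y\equiv4\pmod9$, either $y=-14$ or $y=49$. The first value gives $n=1/2$, and the second gives $n=59$. For $n=59$, we have $|G|=3\cdot7\cdot17\cdot787$, whence $\kappa\le3$.
\end{proof}

\begin{theorem}\label{th:r=3}
For $n\ge3$, there is no lattice tiling of $\Z^n$ by $S(n,3)$.
\end{theorem}
\begin{proof}
Suppose that there is one. By the definition of $\kappa$, at most $2n\kappa$ elements $g\in G$ satisfy $(n+1)g\in\phi(U)$. The same bound holds if $n+1$ is replaced by one of its divisors. Inequality \eqref{eq:count} becomes
\begin{equation}\label{eq:r=3}
4h\le(3-\rho)\sigma_3+4n^2.
\end{equation}

\textbf{Case I:} $n$ is odd. Here $\rho=1$ and $\lambda=(n+1)/2$. A minimal element $g$ satisfies $\lambda g\in\phi(U)$, so $h\ge\sigma_3-2n\kappa$. By \eqref{eq:r=3}, we get $\sigma_3\le2n^2+4n\kappa$, that is,
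\[(n-1)(2n-1)\le6\kappa.\]
For $n\ge3$, this contradicts Lemma~\ref{lm:kernel}.

\textbf{Case II:} $n$ is even. Here $\rho=3$, $\lambda=(n+2)/2$ and $\kappa=1$, and \eqref{eq:r=3} gives $h\le n^2$. Consider the $2n^2$ elements $g=2\phi(v)$ with $\|v\|=2$. They are distinct because $|G|$ is odd, and they are boundary elements by Lemma~\ref{lm:boundary}. So at least $n^2$ of them are minimal.

Let $g=2\phi(v)$ be minimal. The surplus letters of $2v\in F(g)$ include the two letters of $v$, counted with multiplicity. As $d(g)=3$, it follows that $s(g)=v+u$ for some $u\in U$. Now $\lambda g=\phi(s(g))$ reads
\[(n+2)\phi(v)=\phi(v)+\phi(u).\]
Thus $(n+1)\phi(v)\in\phi(U)$, which holds for at most $2n$ vectors $v$ of weight $2$. Hence $n^2\le2n$, contrary to $n\ge3$.
\end{proof}

Theorems~\ref{th:r=2} and \ref{th:r=3} together prove Theorem~\ref{th:main}.

\section{Concluding remarks}\label{sec:conclusion}

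We have derived the nonexistence of lattice tilings by $S(n,2)$ and $S(n,3)$, for all $n\ge3$, from the two equations \eqref{eq:two}. The hypothesis $n\ge3$ is used only in the last step of a case, and the inequalities obtained there leave room for exactly the tilings in dimensions $1$ and $2$ constructed in \cite{GW70}.

The second equation of \eqref{eq:two} depends on the group structure of $\Z^n/L$, so the argument does not apply to arbitrary tilings. Lemmas~\ref{lm:boundary} and \ref{lm:count} remain valid for larger $r$. However, the residue $\rho$ then takes more values, and the kernels of the relevant multiplications are harder to control. For $r\ge4$ and for tilings that are not lattice tilings, we refer to \cite{CHL26a,CHL26b}.

\begin{thebibliography}{99}

\bibitem{CHL26a}
B.~Chen, J.~Huang, G.~Luo, The Golomb--Welch conjecture for lattice tilings, arXiv:2610.33983 (2026).

\bibitem{CHL26b}
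B.~Chen, J.~Huang, G.~Luo, The Golomb--Welch conjecture for arbitrary centre sets, arXiv:2610.34291 (2026).

\bibitem{DF04}
R.~Dougherty, V.~Faber, The degree-diameter problem for several varieties of Cayley graphs I: The abelian case, SIAM J. Discrete Math. 17 (2004) 478--519.

\bibitem{GW70}
S.~W. Golomb, L.~R. Welch, Perfect codes in the Lee metric and the packing of polyominoes, SIAM J. Appl. Math. 18 (1970) 302--317.

\bibitem{HG14}
P.~Horak, O.~Gro\v sek, A new approach towards the Golomb--Welch conjecture, European J. Combin. 38 (2014) 12--22.

\bibitem{HK18}
P.~Horak, D.~Kim, 50 years of the Golomb--Welch conjecture, IEEE Trans. Inform. Theory 64 (2018) 3048--3061.

\bibitem{K17}
D.~Kim, Nonexistence of perfect 2-error-correcting Lee codes in certain dimensions, European J. Combin. 63 (2017) 1--5.

\bibitem{LZ20}
K.~H. Leung, Y.~Zhou, No lattice tiling of $\Z^n$ by Lee sphere of radius 2, J. Combin. Theory Ser. A 171 (2020) 105157; arXiv:1808.08520.

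\bibitem{Q18}
C.~Qureshi, On the non-existence of linear perfect Lee codes: The Zhang-Ge condition and a new polynomial criterion, arXiv:1805.10409 (2018).

\bibitem{XZ26}
A.~Xiao, Y.~Zhou, On the lattice tilings by Lee balls: Q-polynomials, group-ring equations, and a decision algorithm, arXiv:2610.19775 (2026).

\bibitem{ZG17}
T.~Zhang, G.~Ge, Perfect and quasi-perfect codes under the $l_p$ metric, IEEE Trans. Inform. Theory 63 (2017) 4325--4331.

\bibitem{ZZ19}
T.~Zhang, Y.~Zhou, On the nonexistence of lattice tilings of $\Z^n$ by Lee spheres, J. Combin. Theory Ser. A 165 (2019) 225--257; arXiv:1802.04608.

\end{thebibliography}

\end{document}
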